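# A short proof of the classification of measures on node-coloured binary trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can and Rüd showed that the class of rooted binary trees with $n$ node colours has exactly $(2n+2)^n$ complex measures, indexed by directed edge-labelled trees with two marked vertices. We give a short proof. A measure is the same thing as a configuration of points in affine $n$-space lying on certain quadrics, and one dimension count shows that these points are the vertices of the indexing tree. The proof also gives a closed formula for every measure and computes the measure ring with $2$ inverted.

## 1. Introduction

### Definitions

Fix $n\ge1$ and put $[n]=\{1,\dots,n\}$. Let $\mathfrak T=\partial\mathfrak T_3(n)$ be Cameron's Fraïssé class of node-coloured rooted binary trees [Ca, CR]. A nonempty member is the set of leaves of a finite rooted tree in which each node (non-leaf vertex) has two unordered children and a colour in $[n]$. A subset of the leaves inherits the tree that it spans, with one-child vertices suppressed. The empty structure is included.

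A *measure* [HS] with values in a commutative ring $R$ assigns an element of $R$ to each embedding in $\mathfrak T$. It equals $1$ on isomorphisms, is multiplicative under composition, and satisfies
$$\mu(X\to Y)=\sum_{Y'}\mu(X'\to Y')$$
for all embeddings $X\to Y$ and $X\to X'$. Here $Y'$ runs over the amalgams of $Y$ and $X'$ over $X$, up to isomorphism. An amalgam is a structure covered by copies of $Y$ and $X'$ that agree on $X$ and may overlap further. Write $\mu(X)=\mu(\varnothing\to X)$. Measures with values in $R$ are the homomorphisms to $R$ from a universal ring $\Theta$.

Draw each tree with its root on top, and add one extra edge above the root. Give the upper end of this edge colour $0$, and give all leaves colour $\infty$. An edge has *type* $(a,b)$ if its upper and lower ends have colours $a$ and $b$. Throughout,
$$a\in\{0\}\cup[n],\qquad b\in[n]\cup\{\infty\},\qquad i,j\in[n].$$
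A one-point extension of a nonempty structure is specified by an edge and a colour $i$: subdivide the edge by a node of colour $i$ and hang the new leaf from it. If the edge has type $(a,b)$, the extension has *type* $(a,i,b)$.

A *diagram* is a tree with $n$ directed edges, called *arrows* and labelled bijectively by $[n]$, together with a root $r$ and a distinguished vertex $v$, possibly equal. Diagrams are taken up to isomorphism. Write $q_i\to p_i$ for arrow $i$, and put $p_0=r$ and $q_\infty=v$. The *weight* is the unique $\mathbb Z[\frac12]$-valued function $w$ on the vertices with
$$w(v)=1,\qquad w(q_i)=2w(p_i).$$

### The theorem

**Theorem 1.**

**(a)** Each diagram $\Gamma$ defines a $\mathbb Z[\frac12]$-valued measure $\mu_\Gamma$ on $\mathfrak T$. Its value on the one-point structure is $w(r)$. Its value on an extension of type $(a,i,b)$ is
$$w(p_i),\qquad -w(p_i),\qquad\text{or}\qquad 0,$$
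according as the path from $p_a$ to $q_b$ in $\Gamma$ crosses arrow $i$ forwards, backwards, or not at all.

**(b)** Let $R$ be a local ring in which $2$ is invertible, for example $\mathbb C$. Then $\Gamma\mapsto\mu_\Gamma$ is a bijection from diagrams to $R$-valued measures. There are $(2n+2)^n$ diagrams.

**(c)** The measures $\mu_\Gamma$ give a ring isomorphism $\Theta[\frac12]\cong\mathbb Z[\frac12]^{(2n+2)^n}$.

This contains the main theorem of Can and Rüd [CR, §4], with the same bijection. They state (c) with $\Theta$ in place of $\Theta[\frac12]$, and suppose during their proof that $2$ is a unit in $\Theta$. Their statement must be read with $2$ inverted: for the universal ring over $\mathbb Z$ it is false (Remark 5).

### Previous work

The only earlier proof that I know is that of [CR]. It reduces eight families of linear relations and four families of quadratic relations to six quadratic families. It proves that certain quantities are nonzero by induction on $n$, an acyclicity argument and a determinant. A second acyclicity argument and determinant match measures with $0/1$ codes. A further induction matches codes with trees. The values of a measure are then found by inverting a matrix.

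Directed edge-labelled trees were used earlier by Snowden [Sn] to classify the measures for the coloured circle and line. He also passes through codes, called oriented bisection structures, and reconstructs a tree from each code. Nekrasov and Snowden [NS] used binomial rings to show, for a large family of classes, that $\Theta[1/m]\cong\mathbb Z[1/m]^N$ for a suitable $m$ and some $N$. None of these results is used here.

### What is new

The proof has two new steps.

1. The measure axioms say exactly that the quadrics of a single family vanish on a finite set of points (Proposition 2).
2. Those quadrics force every function on the set to be affine. This bounds the number of points, and the bound gives the tree and the nonvanishing together (Lemma 3).

There are no codes, determinants or inductions on $n$. The closed formula in (a) for all measures, and Remark 5, also appear to be new.

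Sections 2 and 3 contain the whole proof. They quote only Cayley's formula, basic commutative algebra, and a formal reduction to one-point extensions that holds in every Fraïssé class. Section 4 deduces the semisimplicity theorem of [CR]. We do not treat the nonexistence results of [CR] for other classes.

## 2. Measures are point configurations

Write $\mu(x\mid X)$ for the value on a one-point extension $X\subset X+x$. By [HNS, Proposition 2.7], a measure is the same as an isomorphism-invariant function on one-point extensions satisfying two conditions.

**(A)** For any two one-point extensions $X+x$ and $X+y$, the value $\mu(x\mid X)$ is the sum of $\mu(x\mid X+y)$ over their amalgams. An amalgam with $x=y$ contributes $1$.

**(C)** For every two-point extension $X+x+y$,
$$\mu(x\mid X)\,\mu(y\mid X+x)=\mu(y\mid X)\,\mu(x\mid X+y).$$

This reduction is formal. Condition (C) makes the product along a chain of one-point extensions independent of the order, and amalgams can be built one point at a time.

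Let $R$ be any commutative ring. Let $e_1,\dots,e_n$ be the standard basis of $R^n$, and put
$$h(z)=1+z_1+\dots+z_n .$$
A *configuration* is a family of points $p_a,q_b\in R^n$, not necessarily distinct, such that
$$q_\infty=0,\qquad q_i=p_i+h(p_i)\,e_i, \tag{1}$$
and such that for all $i,j$, including $i=j$,
$$F_{ij}(z):=(z-q_j)_i\,(z-p_i)_j\quad\text{vanishes at every }p_a\text{ and every }q_b. \tag{2}$$

**Proposition 2.** Measures with values in $R$ correspond bijectively to configurations. The measure has value $h(p_0)$ on the one-point structure and value $(p_a-q_b)_i$ on an extension of type $(a,i,b)$.

*Proof.* We go through all instances of (A) and (C).

*Step 1: (A) when $x$ and $y$ are attached to different edges of $X$.* There is exactly one amalgam, so (A) says $\mu(x\mid X)=\mu(x\mid X+y)$. These equations hold if the value of an extension depends only on its type.

Conversely, they force this. Suppose $x$ is attached to the edge $f$ of $X$. Form $X_0\subset X$ as follows. Take the lower end of $f$ if it is a leaf, and otherwise one leaf from each of the two branches below it. If the upper end of $f$ is a node, also take one leaf from the other branch below that node. Then $f$ is an edge of $X_0$, and $X_0\subset X_0+x$ is determined up to isomorphism by the type. Restoring the other leaves one at a time never subdivides $f$, so $\mu(x\mid X)=\mu(x\mid X_0)$. (This is Nekrasov's method of separated points [HNS, §2], also used in [CR].)

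We may therefore write $E(a,b)\in R^n$ for the vector whose $i$th coordinate is the value on type $(a,i,b)$. Put $p_a=E(a,\infty)$, and define the $q_b$ by (1).

*Step 2: the remaining instances of (A).* For $X=\varnothing$, either $x=y$ or the two leaves meet at a node of any colour. So (A) says that the one-point structure has value $h(p_0)$.

Otherwise $x$ and $y$ are attached to the same edge, of type $(a,b)$, with colours $i$ and $j$. Attach $y$ first, cutting the edge in two. Then $x$ can be attached to either half, with colour $i$. When $i=j$, and only then, $x$ can also equal $y$, or be attached with any colour to the new edge ending at $y$. That edge has type $(j,\infty)$, so these extra amalgams contribute $h(p_j)$. Thus (A) says
$$E(a,b)=E(a,j)+E(j,b)+h(p_j)e_j=E(a,j)+E(j,b)+q_j-p_j .$$
Taking $b=\infty$ gives $E(a,j)=p_a-q_j$. Hence
$$E(a,b)=p_a-q_b\quad\text{for all }a,b.$$
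Conversely, this formula satisfies all these equations.

*Step 3: (C).* If $x$ and $y$ are siblings, which includes the case $X=\varnothing$, then (C) holds by symmetry. If they are attached to different edges of $X$, it holds by Step 1.

In the remaining case they hang from two consecutive nodes on one edge of $X$, of type $(a,b)$. Let the upper node have colour $i$ and the lower node colour $j$. Then (C) reads
$$(p_a-q_b)_i\,(p_i-q_b)_j=(p_a-q_b)_j\,(p_a-q_j)_i .$$
Let $s(z)=(z-q_j)_i$ and $t(z)=(z-p_i)_j$ be the two factors of $F_{ij}$. The equation becomes
$$\bigl(s(q_b)-s(p_a)\bigr)\,t(q_b)=\bigl(t(p_a)-t(q_b)\bigr)\,s(p_a).$$
The cross terms cancel, leaving $F_{ij}(q_b)=F_{ij}(p_a)$. This is required for all $a$ and $b$. Since $F_{ij}(p_i)=0$, it is equivalent to (2). ∎

## 3. Configurations are diagrams

The *graph* of a configuration has as its vertices the set $V\subset R^n$ of all the points $p_a$ and $q_b$, with equal points counted once. It has an arrow labelled $i$ from $q_i$ to $p_i$, and marked vertices $r=p_0$ and $v=q_\infty$. By (1),
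$$h(v)=1,\qquad h(q_i)=2h(p_i). \tag{3}$$

The dimension count in the next lemma is in the spirit of Smolensky's proof of the Sauer–Shelah lemma [Sm].

**Lemma 3.** If $R$ is a local ring in which $2$ is invertible, the graph of every configuration is a diagram.

*Proof.* First let $R$ be a field. Let $W$ be the space of functions on $V$ spanned by $1,z_1,\dots,z_n$. Since $F_{ij}$ is $z_iz_j$ plus an affine function, (2) shows that $W$ is closed under multiplication. Every function on a finite subset of $R^n$ is polynomial, so $\dim W=|V|$.

Let $J=\{i:h(p_i)\neq0\}$. For $i\notin J$ we have $p_i=q_i$. Then $F_{ii}$ is the square of $(z-p_i)_i$, so $z_i$ is constant on $V$. Therefore
$$|V|\le |J|+1 .$$
The arrows in $J$ are nonzero vectors along distinct coordinate axes, so they form a forest on $V$. A forest with $|J|$ edges and at most $|J|+1$ vertices is connected. By (3), every value of $h$ on $V$ is then an integer power of $2$, and so is nonzero. Hence $J=[n]$, and the graph is a tree.

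Now let $R$ be local with maximal ideal $\mathfrak m$. The field case applies to the configuration modulo $\mathfrak m$, so each $h(p_i)$ is a unit. For $z\in V$, the two factors of $F_{ii}(z)=0$ differ by this unit. So one factor is a unit and the other is zero. Thus $z_i$ takes only the values $(p_i)_i$ and $(q_i)_i$ on $V$, and these are distinct modulo $\mathfrak m$. Reduction is therefore injective on $V$, and does not change the graph. ∎

**Lemma 4.** If $R\neq0$ and $2$ is invertible in $R$, every diagram is the graph of exactly one configuration.

*Proof.* In such a configuration, (3) forces $h=w$ on the vertices. Then (1) forces
$$v=0,\qquad q_i-p_i=w(p_i)\,e_i. \tag{4}$$
Since a diagram is a tree, there is exactly one way to place its vertices in $R^n$ so that (4) holds. The coordinate $z_i$ changes across arrow $i$ and across no other arrow, so distinct vertices go to distinct points. It remains to check (1) and (2).

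The functions $h$ and $w$ agree at $v$, and both drop by $w(p_i)$ along arrow $i$. So $h=w$ on the vertices, and (1) holds.

For (2), walk from a vertex $z$ to a nearest vertex among the endpoints of arrows $i$ and $j$. The walk crosses neither arrow, so it preserves $z_i$ and $z_j$. If $i=j$, it ends at $q_i$ or $p_i$, and so $F_{ii}(z)=0$. If $i\ne j$, it ends either on arrow $j$, giving $z_i=(q_j)_i$, or on arrow $i$, giving $z_j=(p_i)_j$. Again $F_{ij}(z)=0$. ∎

**Proof of Theorem 1.** (a) Apply Lemma 4 and Proposition 2 over $\mathbb Z[\frac12]$. The one-point structure has value $h(p_0)=w(r)$. Summing (4) along the path from $p_a$ to $q_b$ gives the stated value of $(p_a-q_b)_i$.

(b) The bijection follows from Proposition 2 and Lemmas 3 and 4. To count diagrams, label $r$ by $0$, and label every other vertex by the first arrow on its path to $r$. This identifies rooted edge-labelled trees with trees on $\{0,\dots,n\}$, of which there are $(n+1)^{n-1}$ by Cayley's formula. There are $n+1$ choices of $v$ and $2^n$ orientations, giving $(2n+2)^n$ diagrams.

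(c) Put $\Lambda=\Theta[\frac12]$. Let $K_\Gamma$ be the kernel of the surjection $\Lambda\to\mathbb Z[\frac12]$ given by $\mu_\Gamma$, and let $\mathfrak m$ be any maximal ideal of $\Lambda$.

By (b) for $\Lambda_{\mathfrak m}$, the map $\Lambda\to\Lambda_{\mathfrak m}$ kills some $K_\Gamma$. So $\bigcap_\Gamma K_\Gamma$ vanishes in every such localisation, and is zero. By (b) for $\Lambda/\mathfrak m$, the ideal $\mathfrak m$ contains $K_\Gamma$ for only one $\Gamma$. So the $K_\Gamma$ are pairwise comaximal. The Chinese remainder theorem finishes the proof. ∎

**Comparison with [CR].** Can and Rüd write $B(i)$ and $C(i,j)$ for the types $(0,i,\infty)$ and $(0,i,j)$. By (a):

- $\mu_\Gamma(B(i))\neq0$ exactly when arrow $i$ lies between $r$ and $v$;
- for $i\ne j$, $\mu_\Gamma(C(i,j))\neq0$ exactly when arrow $i$ lies between $r$ and arrow $j$;
- $\mu_\Gamma(C(i,i))\neq0$ exactly when arrow $i$ points towards $r$.

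These are the rules defining their bijection, so the two bijections agree.

**Remark 5 (inverting $2$ is necessary).** If all arrows point towards $v$, then $w$ and $\mu_\Gamma$ are integer-valued. So $\Theta$ maps onto $\mathbb Z$, and $2$ is not a unit in $\Theta$.

For $n\geq2$, the ring $\Theta$ even maps onto $\mathbb F_2[t]$. Indeed, the verification of (1) and (2) in Lemma 4 works over any ring, for any function $w$ with $w(v)=1$ and $w(q_i)=2w(p_i)$. Take a star with all arrows pointing outwards, and with $v=p_1$ and $r=p_2$. Over $\mathbb F_2[t]$, give weight $0$ to the centre, $1$ to $v$, and $t$ to the other vertices. The resulting measure has value $t$ on the one-point structure.

**Remark 6 (coloured total orders).** The same proof applies to $n$-coloured total orders, with gaps in place of edges. In Step 2 there is no new edge ending at $y$, so $h$ and $w$ are replaced by the constant $1$, and nothing needs to be inverted. This recovers Snowden's result [Sn] that this class has $(2n+2)^n$ measures.

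## 4. The semisimple tensor categories

Fix $I\subseteq[n]$. On $\{0,1,\dots,n,\infty\}$, write $a\prec b$ if $a<b$ or $a=b\in I$. Let $\mathfrak T_I$ consist of the structures in which every edge type $(a,b)$ satisfies $a\prec b$. It is closed under substructures because $\prec$ is transitive. In [CR] it is called $\partial\mathfrak T_3(n)^{\rm ord}_I$.

Let $\Gamma$ be the path from $r$ to $v$ with arrows $1,\dots,n$ in that order, where arrow $i$ points towards $r$ exactly when $i\in I$. Put $\mu=\mu_\Gamma$.

The vertex $p_a$ is on the $r$-side of arrow $i$ exactly when $a\prec i$. The vertex $q_b$ is on its $v$-side exactly when $i\prec b$. If $a\prec b$, at least one of these holds, so the path from $p_a$ to $q_b$ crosses arrow $i$ exactly when $a\prec i\prec b$. Adding leaves one at a time and using Theorem 1(a), we get
$$\mu(X)\neq0\iff X\in\mathfrak T_I .$$
For $X,Y,X'\in\mathfrak T_I$, the left side of the amalgamation equation is thus nonzero, and the nonzero terms on the right are those with $Y'\in\mathfrak T_I$. So $\mathfrak T_I$ is a Fraïssé class, and $\mu$ restricts to a nowhere-zero measure on it. This is the measure $\mu_n^I$ of [CR].

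We recall the category $\mathbf{Perm}(\mathfrak T_I;\mu_n^I)$ of [HS]. It is an additive, $\mathbb C$-linear, rigid symmetric monoidal category with $\operatorname{End}(\mathbf 1)=\mathbb C$. Let $\Omega$ be the Fraïssé limit of $\mathfrak T_I$, and let $G=\operatorname{Aut}\Omega$. An object is a finite disjoint union $M$ of sets of embeddings $\operatorname{Emb}(X,\Omega)$. For a tuple $x$ of elements of $M$, let $\langle x\rangle\subset\Omega$ be the union of their images.

The algebra $\operatorname{End}(M)$ is the finite-dimensional space of $G$-invariant functions on $M\times M$, with product
$$(AB)(x,z)=\sum_y\mu\bigl(\langle x,z\rangle\to\langle x,y,z\rangle\bigr)A(x,y)B(y,z).$$
Here $y$ runs over $M$ modulo the stabiliser of $(x,z)$. Define
$$\operatorname{tr}A=\sum_{x\in G\backslash M}\mu(\langle x\rangle)A(x,x).$$
Then
$$\operatorname{tr}(A_1\cdots A_m)=\sum_{x\in G\backslash M^m}\mu(\langle x\rangle)\,A_1(x_1,x_2)A_2(x_2,x_3)\cdots A_m(x_m,x_1). \tag{5}$$
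This follows by induction on $m$. Expand $A_{m-1}A_m$, use the amalgamation equation to sum over $x_m$ modulo the stabiliser of $(x_1,\dots,x_{m-1})$, and apply multiplicativity.

**Theorem 7** ([CR, §6])**.** The Karoubi envelope of $\mathbf{Perm}(\mathfrak T_I;\mu_n^I)$ is a semisimple tensor category.

The strategy of reducing traces modulo primes is due to Harman and Snowden [HS, §7]. We carry it out directly.

*Proof.* Let $A\in\operatorname{End}(M)$ be integer-valued, and let $\ell$ be an odd prime. Cyclic shift permutes the terms of (5) for $\operatorname{tr}(A^\ell)$ and preserves their values.

Suppose the shift fixes the $G$-orbit of $x$. Then some $g\in G$ has $gx_k=x_{k+1}$ for all $k$ modulo $\ell$. So $g$ induces an automorphism of $\langle x\rangle$ of order dividing $\ell$. An automorphism of odd order of a rooted binary tree is trivial, since it fixes the root and both children of every fixed node. Hence $x_1=\dots=x_\ell$.

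All other terms occur in groups of $\ell$ equal terms. Therefore
$$\operatorname{tr}(A^\ell)\equiv\sum_{x\in G\backslash M}\mu(\langle x\rangle)A(x,x)^\ell\equiv\operatorname{tr}A\pmod{\ell\,\mathbb Z[\tfrac12]} .$$
If $A$ is nilpotent, $\operatorname{tr}A$ is divisible by every large prime, and so is zero. By scaling, the same holds for rational-valued nilpotent $A$.

Now let $A$ lie in the radical of the $\mathbb Q$-algebra of rational-valued endomorphisms of $M$. Let $B$ be the indicator function of the orbit of a pair $(y,x)$. Then $AB$ is nilpotent, so
$$0=\operatorname{tr}(AB)=\mu(\langle x,y\rangle)A(x,y).$$
Since $\mu$ is nowhere zero on $\mathfrak T_I$, we get $A=0$. This $\mathbb Q$-algebra is therefore semisimple, and so is its complexification $\operatorname{End}(M)$.

The endomorphism algebras $e\operatorname{End}(M)e$ in the Karoubi envelope are then semisimple too. So every object is a finite sum of objects with endomorphism algebra $\mathbb C$. A map between two non-isomorphic such objects $S,T$ lies in the radical of $\operatorname{End}(S\oplus T)$, and so vanishes. Thus the envelope is semisimple abelian. It inherits the rigid symmetric monoidal structure and $\operatorname{End}(\mathbf 1)=\mathbb C$. ∎
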